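\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}[1]{\mathcal{G}_{#1}}
\newcommand{\B}[1]{\mathcal{B}(#1)}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{CCZ equivalence of crooked and plateaued APN functions, and the algebraic degree of the inverse ortho-derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,n)$-function is crooked when each of its derivatives in a nonzero direction maps onto an affine hyperplane. Quadratic almost perfect nonlinear (APN) functions are crooked, and Yoshiara proved that two of them are CCZ equivalent only if they are EA equivalent. We prove that for $n\geq 4$ the same holds for all crooked functions and, when $n$ is even, for all plateaued APN functions. The proofs are elementary and do not use Yoshiara's theorem. It follows that a non-quadratic crooked function, should one exist, is CCZ equivalent to no quadratic function and to no power function.

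Our second main result rests on an identity, indexed by the Hamiltonian cycles of the complete graph, which the coefficients of every quadratic APN function satisfy. For such a function $F$ and odd $n$, we deduce that every nonzero component of the inverse of its ortho-derivative has algebraic degree $\frac{n-1}{2}$. This answers a question of Carlet and Thornburgh for all known crooked functions. If $F$ is a permutation, we also deduce that every nonzero component of $F^{-1}$ has algebraic degree $\frac{n+1}{2}$. Finally, we express the exclude parity adjoint of $F$ through the coefficients of $F$, and we give an infinite family of exclude parity self-adjoint functions other than the Gold functions.
\end{abstract}

\section{Introduction}

A function $F\colon\F_2^n\to\F_2^n$, or \textit{$(n,n)$-function}, is \textit{almost perfect nonlinear} (APN) if its derivative $D_aF(x)=F(x)+F(x+a)$ is $2$-to-$1$ for each $a\neq0$. It is \textit{crooked} if each of these derivatives has an affine hyperplane as its image \cite{BF,Kyu}. In that case the \textit{ortho-derivative} $\pi_F$ sends $0$ to $0$, and sends $a\neq 0$ to the nonzero vector orthogonal to the direction of $\im(D_aF)$. We have the implications
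\[
\text{quadratic APN}\ \Longrightarrow\ \text{crooked}\ \Longrightarrow\ \text{plateaued APN}.
\]
The second cannot be reversed, as the Kasami functions show. Whether the first can be reversed is the main open question on crooked functions. It can for monomials \cite{Kyu} and for binomials \cite{BK}.

APN functions are classified up to Carlet--Charpin--Zinoviev (CCZ) equivalence \cite{CCZ}, which is strictly coarser than extended affine (EA) equivalence \cite{BCP}. The algebraic degree and the ortho-derivative are attached to EA classes. What makes them usable for classification (see, e.g., \cite{CCP,Bel}) is the following theorem.

\begin{theorem}[Yoshiara \cite{Y12}]\label{thm:yoshiara}
Two quadratic APN functions are CCZ equivalent if and only if they are EA equivalent.
\end{theorem}

This statement was conjectured by Edel and was first obtained for Gold functions in \cite{BBMN}. Yoshiara's proof studies the group of translations which acts on the graph of a quadratic function; see also \cite{DE}. He later showed that a quadratic APN function which is CCZ equivalent to a power function is EA equivalent to a Gold function \cite{Y16}. He also extended Theorem~\ref{thm:yoshiara} to pairs of plateaued APN functions in even dimension, provided that one of the two is a power function \cite{Y17}. All of these arguments need a large group of automorphisms, and a general crooked or plateaued function comes with no such group. Our first main result removes this requirement.

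\begin{theorem}\label{thm:main}
Assume $n\geq4$, and let $F$ and $G$ be $(n,n)$-functions. Suppose that
\begin{enumerate}
\item $F$ and $G$ are both crooked, or
\item $n$ is even, and $F$ and $G$ are both plateaued APN.
\end{enumerate}
Then every affine permutation of $\F_2^n\times\F_2^n$ which maps the graph of $G$ onto the graph of $F$ comes from an EA equivalence. In particular, $F$ and $G$ are CCZ equivalent if and only if they are EA equivalent.
\end{theorem}

Thus the ortho-derivative, up to linear equivalence, is a CCZ invariant of crooked functions. Moreover, a non-quadratic crooked function cannot be found in the CCZ class of any quadratic function or any power function (Corollary~\ref{cor:classes}). The parity assumption in the second case is necessary.

Our second main result concerns algebraic degrees. Carlet and Thornburgh \cite{CT} recently proved Gorodilova's conjecture that all nonzero components of $\pi_F$ have degree $n-2$ when $F$ is quadratic APN. For crooked $F$ and odd $n$, they showed that $\pi_F^{-1}$ has degree at most $\frac{n-1}{2}$, and they asked whether every nonzero component attains this bound.

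\begin{theorem}\label{thm:degrees}
Assume $n\geq3$ is odd. Let $F$ be a quadratic APN $(n,n)$-function, and let $u\in\F_2^n$ be nonzero.
\begin{enumerate}
\item We have $\deg_{alg}(u\cdot\pi_F^{-1})=\frac{n-1}{2}$.
\item If $F$ is a permutation, then $\deg_{alg}(u\cdot F^{-1})=\frac{n+1}{2}$.
\end{enumerate}
\end{theorem}

The second statement is due to Nyberg \cite{Nyb} for the Gold functions. It now applies to every quadratic APN permutation, including those of \cite{GK26}. We derive both statements from one polynomial equation satisfied by the coefficients of $F$ (Theorem~\ref{thm:ham}).

The same method gives a formula for the exclude parity adjoint $\varepsilon_F$ introduced in \cite{CT}. We use it to correct one assertion of that paper. We also exhibit non-Gold functions with $\varepsilon_F=F$, whose ortho-derivatives are therefore $(n-2)$th order sum-free. Examples with these two properties were requested in \cite{CT}.

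We do not decide whether non-quadratic crooked functions exist. If they do, Theorem~\ref{thm:main} covers them, but Theorem~\ref{thm:degrees} does not.

\section{Preliminaries}

Our notation mostly follows \cite{CT}, and \cite{Book} is a general reference. We write ``$\cdot$'' for an inner product, $\delta_0$ for the indicator of $\set{0}$, and $\deg_{alg}$ for the algebraic degree. The \textit{graph} of $F$ is $\G{F}=\set{(x,F(x)):x\in\F_2^n}$, and its \textit{Walsh transform} is
\[
W_F(u,v)=\sum_{x\in\F_2^n}(-1)^{u\cdot x+v\cdot F(x)}.
\]
The function $F$ is \textit{plateaued} if for each $v$ there is an \textit{amplitude} $\lambda_v$ such that $W_F(u,v)\in\set{0,\pm\lambda_v}$ for all $u$. By Parseval's relation, $\lambda_v$ is a power of $2$ and $\lambda_v\geq2^{n/2}$. The component $v\cdot F$ is \textit{bent} if $|W_F(u,v)|=2^{n/2}$ for all $u$, and $\B{F}$ is the set of such $v$. For a plateaued APN function, the fourth moment of $W_F$ gives \cite{Book}
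\begin{equation}\label{eq:fourth}
\sum_{v\neq0}\lambda_v^2=2^{n+1}(2^n-1).
\end{equation}

Two functions $F$ and $G$ are \textit{CCZ equivalent} if $\mathcal A(\G{G})=\G{F}$ for some affine permutation $\mathcal A$ of $\F_2^n\times\F_2^n$. Put
\[
X=\F_2^n\times\set{0},\qquad Y=\set{0}\times\F_2^n.
\]
We call $\mathcal A$ an \textit{EA map} if its linear part maps $Y$ onto $Y$. Such a map has the form $(x,y)\mapsto(A_1(x),A_2(y)+A_3(x))$ with $A_1,A_2$ affine permutations and $A_3$ affine. Then $\mathcal A(\G{G})=\G{F}$ reads $F\circ A_1=A_2\circ G+A_3$, which is the definition of \textit{EA equivalence}. Crookedness is preserved by EA equivalence, and so is the algebraic degree when it is at least $2$.

We will use the following known facts.

\begin{proposition}[\cite{Kyu,CCZ}, see also \cite{CT}]\label{prop:known}
Let $F$ be a crooked $(n,n)$-function with $n\geq3$.
\begin{enumerate}
\item The function $F$ is plateaued. If it is a power function, then it is linearly equivalent to a Gold function $x^{2^i+1}$, $\gcd(i,n)=1$.
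\item If $n$ is odd, then $\pi_F$ is a permutation and $F$ is almost bent, so that $\deg_{alg}(F)\leq\frac{n+1}{2}$.
\end{enumerate}
\end{proposition}

By a \textit{plane} we mean a $2$-dimensional linear subspace of $\F_2^n$, and $\sum_E$ denotes a sum over all planes. The number of planes is odd. For $E=\langle x,y\rangle$ we write
\[
\beta_F(E)=\beta_F(x,y)=F(0)+F(x)+F(y)+F(x+y).
\]
If $F$ is quadratic, then $\beta_F$ is bilinear and alternating, and $F$ is APN if and only if $\beta_F(E)\neq0$ for every plane $E$.

\section{CCZ equivalence of plateaued APN functions and of crooked functions}

The idea is to recover the subspace $Y$ from an object which depends only on the graph. For even $n$ this object is a level set of $|W_F|$. For odd $n$ it is the set of sums of two points of $\G{F}$.

\subsection{Plateaued APN functions in an even number of variables}

The two congruences in the next proof are known. The first appears in \cite{KP}, and the second is Nyberg's divisibility argument, in the form used in \cite{BGKV}.

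\begin{lemma}\label{lem:noperiod}
Assume $n\geq4$ is even, and let $F$ be a plateaued APN $(n,n)$-function. If $\B{F}+p=\B{F}$, then $p=0$.
\end{lemma}
\begin{proof}
The integer $\lambda_v^2/2^n$ equals $1$ if $v\in\B{F}$, and is divisible by $4$ otherwise. So \eqref{eq:fourth} gives $|\B{F}|\equiv2\pmod4$.

Next, let $H$ be a linear hyperplane. The sum $\sum_{v\in H}W_F(0,v)$ equals $2^{n-1}|F^{-1}(H^\perp)|$, so it is divisible by $2^{n/2+1}$. The integer $W_F(0,v)/2^{n/2}$ is odd exactly when $v\in\B{F}$. Hence $|\B{F}\cap H|$ is even.

If $p\neq0$, choose $H$ with $p\notin H$. Translation by $p$ exchanges $\B{F}\cap H$ and $\B{F}\setminus H$. So $|\B{F}\cap H|=|\B{F}|/2$ is odd, a contradiction.
\end{proof}

The following result only makes an assumption on one of the two functions. It says that the EA class of a plateaued APN function is the only one, within its CCZ class, with the largest number of bent components.

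\begin{theorem}\label{thm:even}
Assume $n\geq4$ is even, and let $F$ be a plateaued APN $(n,n)$-function. Let $G$ be an $(n,n)$-function and $\mathcal A$ an affine permutation with $\mathcal A(\G{G})=\G{F}$. Then $|\B{G}|\leq|\B{F}|$, with equality if and only if $\mathcal A$ is an EA map. Equality holds whenever $G$ is plateaued.
\end{theorem}
\begin{proof}
Let $\Omega_F=\{(u,v):|W_F(u,v)|=2^{n/2}\}$, and define $\Omega_G$ likewise. Let $\mathcal L$ be the linear part of $\mathcal A$ and $\mathcal L^*$ its adjoint. We have $|W_F(\xi)|=|W_G(\mathcal L^*\xi)|$ for all $\xi$, so $\Omega_G=\mathcal L^*(\Omega_F)$. Furthermore,
\[
\Omega_F=\F_2^n\times\B{F}\qquad\text{and}\qquad\Omega_G\supseteq\F_2^n\times\B{G},
\]
and the inclusion is an equality if $G$ is plateaued. This proves the inequality and the last assertion.

Suppose $|\B{G}|=|\B{F}|$. Then $\Omega_G=\F_2^n\times\B{G}$ is invariant under translation by $X$, so $\Omega_F$ is invariant under translation by $(\mathcal L^*)^{-1}(X)$. By Lemma~\ref{lem:noperiod}, the translations preserving $\Omega_F$ are exactly those by $X$. Hence $\mathcal L^*(X)=X$, and since $Y=X^\perp$ we get $\mathcal L(Y)=Y$. Conversely, EA equivalent functions have equally many bent components.
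\end{proof}

\subsection{Crooked functions in an odd number of variables}

Throughout this subsection, $n\geq5$ is odd, $F$ is a crooked $(n,n)$-function, and $\pi=\pi_F$. We begin with an identity linking $F$ and $\pi$. Its proof sums $F$ over the planes with a given value of $\beta_F$, as is done for quadratic components in \cite[Section 4]{CT}.

\begin{lemma}\label{lem:identity}
For every $v\in\F_2^n$ we have
\begin{equation}\label{eq:identity}
\sum_{a\in\F_2^n}(v\cdot\pi(a))\,F(a)=v.
\end{equation}
Consequently, $v\cdot\pi$ is not affine when $v\neq0$.
\end{lemma}
\begin{proof}
We may assume $v\neq0$. Let $Z=\set{a\neq0:v\cdot\pi(a)=0}$. Since $\pi$ is a permutation, $|Z|=2^{n-1}-1$.

Fix $a\neq0$. As $y$ runs through $\F_2^n/\set{0,a}$, the vector $\beta_F(a,y)=D_aF(0)+D_aF(y)$ takes each value in $\set{0,\pi(a)}^\perp$ once. Hence $a$ lies in exactly one plane $E$ with $\beta_F(E)=v$ if $a\in Z$, and in none otherwise. So there are $|Z|/3$ such planes, which is an odd number, and their nonzero points partition $Z$.

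Adding the equations $\sum_{x\in E}F(x)=v$ over these planes gives $\sum_{a\in Z\cup\set{0}}F(a)=v$. Since $\deg_{alg}(F)<n$, the sum of $F$ over the whole space is zero, and \eqref{eq:identity} follows.

Finally, $\deg_{alg}(F)\leq\frac{n+1}{2}\leq n-2$. If $v\cdot\pi$ were affine, then $(v\cdot\pi)F$ would have degree less than $n$, and the left side of \eqref{eq:identity} would vanish.
\end{proof}

Let $c(a)=\pi(a)\cdot D_aF(x)$, which does not depend on $x$. Following \cite{CCZ}, let $\gamma_F$ be the indicator of the set of sums of two distinct points of $\G{F}$. This set consists of the pairs $(a,w)$ with $a\neq0$ and $\pi(a)\cdot w=c(a)$. Therefore
\begin{equation}\label{eq:gamma}
\gamma_F(a,w)=\pi(a)\cdot w+\varphi(a),\qquad\text{where }\varphi=c+1+\delta_0.
\end{equation}
In particular, $\gamma_F$ is a Maiorana--McFarland bent function. An \textit{$\mathcal M$-subspace} of $\gamma_F$ is an $n$-dimensional subspace of $\F_2^n\times\F_2^n$ on each coset of which $\gamma_F$ is affine \cite{PP}. By \eqref{eq:gamma}, $Y$ is one.

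\begin{theorem}\label{thm:odd}
Assume $n\geq5$ is odd, and let $F$ be a crooked $(n,n)$-function. Then $Y$ is the only $\mathcal M$-subspace of $\gamma_F$.
\end{theorem}
\begin{proof}
Suppose that $M\neq Y$ is an $\mathcal M$-subspace. Let $U$ be its projection onto the first factor, and let $t=\dim U\geq1$. The space $\set{w:(0,w)\in M}$ has dimension $n-t$, and we write it as $B^\perp$ with $\dim B=t$.

Choose a linear map $L\colon\F_2^n\to\F_2^n$ with $(u,L(u))\in M$ for all $u\in U$. The function $F+L$ is crooked, has ortho-derivative $\pi$, and satisfies $\gamma_{F+L}(a,w)=\gamma_F(a,w+L(a))$. Replacing $F$ by $F+L$, we may assume that $M=U\times B^\perp$.

For all $a$ and $w$, the function
\[
(u,w_0)\mapsto\pi(a+u)\cdot(w+w_0)+\varphi(a+u)
\]
is then affine on $U\times B^\perp$. Taking $w=w_0=0$ shows that $\varphi$ is affine on $a+U$. Taking $w_0=0$ and varying $w$ shows that $\pi$ is affine on $a+U$, say
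\begin{equation}\label{eq:phi}
\pi(a+u)=\pi(a)+\phi_a(u)\qquad(u\in U)
\end{equation}
with $\phi_a$ linear. The remaining bilinear term $\phi_a(u)\cdot w_0$ must vanish, so $\phi_a(U)\subseteq B$. As $\pi$ is injective, each $\phi_a$ is a linear bijection from $U$ to $B$. In particular, $\pi$ restricts to a linear bijection from $U$ to $B$. By Lemma~\ref{lem:identity}, $\pi$ is not linear, so $t<n$.

\medskip\noindent\textit{Step 1: $t\leq2$.}
Let $a\notin U$ and $z\in\F_2^n$. For $u\in U$, the definition of $c$ gives
\[
\pi(a+u)\cdot\bigl(F(z+u)+F(z+a)\bigr)=c(a+u)=\varphi(a+u)+1.
\]
The right side and the term $\pi(a+u)\cdot F(z+a)$ are affine in $u$. Hence
\begin{equation}\label{eq:star}
u\mapsto\pi(a+u)\cdot F(z+u)\quad\text{is affine on }U.
\end{equation}
For $u'\in U$, add the functions \eqref{eq:star} belonging to $a$ and to $a+u'$. By \eqref{eq:phi}, the result is $u\mapsto\phi_a(u')\cdot F(z+u)$. Since $\phi_a(U)=B$, it follows that $b\cdot F$ is affine on every coset of $U$ for every $b\in B$. Thus
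\[
\theta_z(b,u)=b\cdot\bigl(F(z+u)+F(z)\bigr)
\]
is a bilinear form on $B\times U$, and
\begin{equation}\label{eq:diag}
\theta_z(\pi(u),u)=c(u)\qquad(u\in U).
\end{equation}
So $c$ has degree at most $2$ on $U$. On the other hand, $c=\varphi+1+\delta_0$, where $\varphi$ is affine on $U$ and $\delta_0$ has degree $t$ on $U$. Therefore $t\leq2$.

\medskip\noindent\textit{Step 2: $t\neq2$.}
Suppose $t=2$, and put $s(z)=\sum_{u\in U}F(z+u)$. An affine function sums to zero over $U$. So \eqref{eq:star} and \eqref{eq:phi} give
\begin{equation}\label{eq:s}
\pi(a)\cdot s(z)=\sum_{u\in U}\phi_a(u)\cdot F(z+u)=\sum_{u\in U}\theta_z(\phi_a(u),u)\qquad(a\notin U).
\end{equation}
The vectors $\pi(a)$ with $a\notin U$ form the complement of the proper subspace $B$, so they span $\F_2^n$. Hence \eqref{eq:s} shows that $s(z)$ is determined by $\theta_z$.

By \eqref{eq:diag}, all the bilinear forms $(u',u)\mapsto\theta_z(\pi(u'),u)$ on $U$ have the same diagonal. Any two of them differ by an alternating form, and a $2$-dimensional space carries only two alternating forms. Therefore $s$ takes at most two values.

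Now let $v\in B^\perp$. By \eqref{eq:phi}, $v\cdot\pi$ is constant on the cosets of $U$, and \eqref{eq:identity} becomes
\[
v=\sum_{z\in\F_2^n/U}(v\cdot\pi(z))\,s(z).
\]
So $B^\perp$ lies in the span of two vectors. This gives $n-2\leq2$, a contradiction.

\medskip\noindent\textit{Step 3: $t\neq1$.}
Suppose $U=\set{0,u}$, and let $b=\pi(u)$. Then $\pi(a+u)=\pi(a)+b$ for all $a$. Write $f_w=w\cdot F$, and write $g\sim h$ if two Boolean functions differ by a constant. We have $D_af_{\pi(a)}\sim0$ for all $a$. The relation
\begin{equation}\label{eq:cocycle}
D_{a+y}g(x)=D_ag(x+y)+D_yg(x)
\end{equation}
gives $D_{a+u}f_{\pi(a)}\sim D_uf_{\pi(a)}$, and likewise $D_{a+u}f_b\sim D_af_b$. The sum of the two left sides is $D_{a+u}f_{\pi(a+u)}\sim0$. Hence
\begin{equation}\label{eq:swap}
D_uf_{\pi(a)}\sim D_af_b\qquad\text{for all }a\in\F_2^n.
\end{equation}

Let $N$ be the set of classes, modulo constants, of the functions $D_uf_w$ with $w\in\F_2^n$. It is a vector space, and it is nonzero because $D_uF$ is not constant. By \eqref{eq:swap} and the surjectivity of $\pi$, it is also the set of classes of the functions $D_af_b$. So \eqref{eq:cocycle} shows that $N$ is stable under the translations $g(x)\mapsto g(x+y)$.

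A $2$-group acting linearly on a nonzero finite $\F_2$-space fixes a nonzero vector. Applying this to the dual of $N$, we obtain a nonzero translation-invariant linear form $\xi$ on $N$. By \eqref{eq:cocycle}, the map $a\mapsto\xi(D_af_b)$ is linear. The map $w\mapsto\xi(D_uf_w)$ is linear and nonzero, so it equals $w\mapsto v\cdot w$ for some $v\neq0$. Now \eqref{eq:swap} gives
\[
v\cdot\pi(a)=\xi(D_af_b).
\]
Thus $v\cdot\pi$ is linear, which contradicts Lemma~\ref{lem:identity}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A(\G{G})=\G{F}$, and let $\mathcal L$ be the linear part of $\mathcal A$. If $n$ is even, then $F$ and $G$ are plateaued APN in both cases, and Theorem~\ref{thm:even} applies. If $n$ is odd, then $F$ and $G$ are crooked, and $\gamma_G=\gamma_F\circ\mathcal L$. Since $Y$ is an $\mathcal M$-subspace of $\gamma_G$, the space $\mathcal L(Y)$ is an $\mathcal M$-subspace of $\gamma_F$. Theorem~\ref{thm:odd} gives $\mathcal L(Y)=Y$.
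\end{proof}

\begin{corollary}\label{cor:classes}
Assume $n\geq4$. Let $F$ be a crooked $(n,n)$-function, or a plateaued APN $(n,n)$-function with $n$ even.
\begin{enumerate}
\item If $F$ is CCZ equivalent to a quadratic function, then $F$ is quadratic.
\item If $F$ is CCZ equivalent to a power function $x^d$, then $F$ is EA equivalent to $x^d$ or to the compositional inverse of $x^d$. If moreover $F$ is crooked, then it is EA equivalent to a Gold function.
\end{enumerate}
\end{corollary}
\begin{proof}
A quadratic function which is CCZ equivalent to $F$ is APN, and hence crooked and plateaued. So the first statement follows from Theorem~\ref{thm:main}.

For the second, identify $\F_2^n$ with $\F_{2^n}$. Let $\mathcal A$ map $\G{F}$ onto the graph of $x^d$, and let $\mathcal L$ be its linear part. For $s\neq0$, the map $\mu_s(x,y)=(sx,s^dy)$ preserves the graph of $x^d$. By Theorem~\ref{thm:main} with $G=F$, the map $\mathcal A^{-1}\mu_s\mathcal A$ is an EA map. Hence $\mathcal L(Y)$ is invariant under every $\mu_s$.

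As $x^d$ is APN, we have $\gcd(d,2^n-1)\leq3$ (see \cite{Book}), so the elements $s^d$ lie in no common proper subfield. Thus $X$ and $Y$ are irreducible modules for the group $\set{\mu_s}$. They are not isomorphic, because $d$ is not congruent to a power of $2$ modulo $2^n-1$. It follows that $\mathcal L(Y)$ is $Y$ or $X$.

In the first case, $F$ is EA equivalent to $x^d$. In the second, the graph of $x^d$ meets each coset of $X$ once, so $x^d$ is a permutation. Composing $\mathcal A$ with $(x,y)\mapsto(y,x)$ then shows that $F$ is EA equivalent to the inverse of $x^d$, which is again a power function. The last assertion follows from Proposition~\ref{prop:known}.
\end{proof}

\begin{remark}
EA equivalent crooked functions have linearly equivalent ortho-derivatives and linearly equivalent exclude parity adjoints \cite{CCP,CT}. By Theorem~\ref{thm:main}, the same is true of CCZ equivalent crooked functions. Taking $F=G$ shows also that every affine automorphism of $\G{F}$ is an EA map.

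The hypotheses cannot simply be dropped. For odd $n\geq5$, any quadratic APN permutation and its inverse are plateaued and CCZ equivalent, but they are not EA equivalent by Theorem~\ref{thm:degrees}. For $n=3$, the map $(x,y)\mapsto(y,x)$ exchanges the graphs of the crooked functions $x^3$ and $x^5$, and it is not an EA map.
\end{remark}

\section{Hamiltonian cycles and the algebraic degree of the inverse ortho-derivative}

From now on $F$ is quadratic. Fix bases of the domain and of the codomain, and write
\[
F(x)=\sum_{i<j}q_{ij}\,x_ix_j+(\text{an affine function}),\qquad q_{ij}\in\F_2^n.
\]
We regard $q_{ij}$ as a label on the edge $\set{i,j}$ of the complete graph $K_n$. For a set $C$ of $n$ edges, $\det(C)$ is the determinant of their labels. For a set $P$ of $n-1$ edges and $v\in\F_2^n$, $\det(P,v)$ is the determinant of their labels together with $v$. In characteristic $2$ the order of the vectors is irrelevant, and determinants coincide with permanents.

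For a plane $E=\langle x,y\rangle$, let $p_{ij}(E)=x_iy_j+x_jy_i$. Then $\beta_F(E)=\sum_{i<j}p_{ij}(E)q_{ij}$. We denote the coordinates of $\beta_F(E)$ by $\beta_1(E),\dots,\beta_n(E)$.

\begin{definition}
We let $\Delta(F)=\sum_C\det(C)\in\F_2$, where $C$ runs over the Hamiltonian cycles of $K_n$, viewed as sets of edges.
\end{definition}

\begin{lemma}\label{lem:colour}
Assume $N\geq3$ and $1\leq r\leq N$. Let $e_1,\dots,e_r$ be edges of $K_N$, not necessarily distinct. The number of planes $E\subseteq\F_2^N$ with $p_{e_1}(E)=\dots=p_{e_r}(E)=1$ is odd if and only if $r=N$ and these edges form a Hamiltonian cycle.
\end{lemma}
\begin{proof}
A pair $(x,y)$ of vectors colours the vertex $i$ with $(x_i,y_i)\in\F_2^2$. We have $x_iy_j+x_jy_i=1$ if and only if $i$ and $j$ receive distinct nonzero colours. Since $r\geq1$, a pair which satisfies all the conditions is linearly independent.

Each plane has six ordered bases, so the number in question is $4^z\chi/6$. Here $z$ is the number of vertices on none of the edges, and $\chi$ is the number of proper $3$-colourings of the graph $\Gamma$ formed by the edges.

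The six permutations of the colours act freely on the colourings of each component of $\Gamma$. So $4^z\chi/6$ is even unless $z=0$ and $\Gamma$ is connected, which we now assume. If some vertex has only one neighbour, then deleting it halves $\chi$ and leaves a graph with an edge, so $12$ divides $\chi$. Otherwise every vertex has at least two neighbours. As $r\leq N$, this forces $r=N$ and makes $\Gamma$ a Hamiltonian cycle. In that case $\chi=2^N+2(-1)^N\equiv2\pmod4$, and $\chi/6$ is odd.
\end{proof}

\begin{theorem}\label{thm:ham}
Assume $n\geq3$, and let $F$ be a quadratic $(n,n)$-function. For every $v\in\F_2^n$, we have
\[
|\set{E:\beta_F(E)=v}|\equiv\Delta(F)+\delta_0(v)\pmod2.
\]
In particular, if $F$ is APN, then $\Delta(F)=1$, whichever bases are chosen.
\end{theorem}
\begin{proof}
Modulo $2$, the left side equals
\[
\sum_E\prod_{l=1}^n\bigl(1+v_l+\beta_l(E)\bigr)=\sum_{I\subseteq\set{1,\dots,n}}\ \prod_{l\notin I}(1+v_l)\ \sum_E\prod_{l\in I}\beta_l(E).
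\]
The term $I=\emptyset$ is $\delta_0(v)$, because the number of planes is odd. For the other terms, expand each $\beta_l$ in the $p_{ij}$ and apply Lemma~\ref{lem:colour}. The terms with $0<|I|<n$ vanish. In the term with $|I|=n$, each Hamiltonian cycle contributes the permanent of its labels, so this term is $\Delta(F)$. If $F$ is APN, then the left side is zero for $v=0$.
\end{proof}

\begin{remark}
For plateaued APN functions, it was already known that the left side is odd when $v\neq0$ \cite{MT}. What we need is its expression through the coefficients of $F$. Theorem~\ref{thm:ham} is a boundary case of a Chevalley--Warning congruence, and $\Delta$ is similar in spirit to the modular hyperdeterminant of Glynn \cite{Gly}. The next proof splits a cycle into two matchings, a device familiar from parity algorithms for Hamiltonicity \cite{CKN}. It also uses the description of bent components by a Pfaffian, which appears in \cite[Section 6]{CT}.
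\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Write $n=2k+1$. Choose the basis of the domain so that $u\cdot x=x_1$. We may take the standard inner product on the codomain, since another choice only changes $\pi_F$ by a linear permutation.

We work in the commutative algebra $\F_2[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, and we identify a vector $q$ with $\sum_lq_lz_l$. Every vector has square zero, and the product of $n$ vectors is their determinant times $z_1\cdots z_n$. Put
\[
P=\sum_M\prod_{e\in M}q_e,\qquad P'=\sum_{M'}\prod_{e\in M'}q_e.
\]
Here $M$ runs over the perfect matchings of $\set{2,\dots,n}$, and $M'$ runs over the sets of $k+1$ edges which cover the vertex $1$ twice and every other vertex once. We claim that
\begin{equation}\label{eq:factor}
PP'=\Delta(F)\,z_1\cdots z_n.
\end{equation}

A pair $(M,M')$ with a common edge contributes zero to $PP'$. For any other pair, $M\cup M'$ is a spanning union of disjoint cycles, whose edges alternate between $M$ and $M'$ at every vertex except $1$. Conversely, fix a spanning union of disjoint cycles and count the ways of splitting it in this manner. A cycle avoiding $1$ can be split in two ways if it is even, and in none if it is odd. The cycle through $1$ can be split in one way if it is odd, and in none if it is even. As $n$ is odd, the total is odd exactly for the Hamiltonian cycles. This proves \eqref{eq:factor}, and Theorem~\ref{thm:ham} gives $P\neq0$.

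For the first statement, let $H=\set{x:x_1=0}$. The Pfaffian of the restriction of $b\cdot\beta_F$ to $H$ is the Boolean function
\[
\operatorname{Pf}(b)=\sum_M\prod_{e\in M}(b\cdot q_e).
\]
It has degree at most $k$, and the terms of degree $k$ in its algebraic normal form are those of $P$, with $z$ replaced by $b$. So its degree is exactly $k$.

For $b\neq0$, a nonzero vector $a$ lies in the radical of $b\cdot\beta_F$ if and only if $\pi_F(a)=b$. Thus the radical is $\{0,\pi_F^{-1}(b)\}$, and the restriction to $H$ is nondegenerate if and only if $\pi_F^{-1}(b)\notin H$. Hence $\operatorname{Pf}(b)=u\cdot\pi_F^{-1}(b)$, and this holds for $b=0$ as well.

For the second statement, recall that a nonzero Boolean function $g$ has degree $n-j$, where $j$ is the least size of a set $I$ with $\sum_yg(y)\prod_{l\in I}y_l=1$. For $g=u\cdot F^{-1}$, substituting $y=F(x)$ turns this sum into
\[
\sum_{x\in\F_2^n}x_1\prod_{l\in I}F_l(x),
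\]
where the $F_l$ are the coordinates of $F$. If $|I|<k$, the summand has degree less than $n$, and the sum vanishes.

If $|I|=k$, the sum is the coefficient of $x_2\cdots x_n$ in the product of the $k$ quadratic functions $F_l(1,x_2,\dots,x_n)$, $l\in I$. This monomial only arises by taking one quadratic term from each factor, in such a way that the chosen edges form a perfect matching of $\set{2,\dots,n}$. So the sum equals the coefficient of $\prod_{l\in I}z_l$ in $P$. As $P\neq0$, it equals $1$ for some $I$. Hence $j=k$, and $g$ has degree $k+1$.
\end{proof}

\section{Exclude parity adjoints of quadratic APN functions}

Let $n\geq4$, and let $F$ be a quadratic APN $(n,n)$-function. Set $\nu_u(E)=1$ if $E\not\subseteq\set{0,u}^\perp$, and $\nu_u(E)=0$ otherwise. Each nonzero $v$ is the value of $\beta_F$ on an odd number of planes, and $0$ is its value on none. So the \textit{exclude parity adjoint} $\varepsilon_F$ of \cite{CT} is characterized by
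\begin{equation}\label{eq:eps}
v\cdot\varepsilon_F(u)=\sum_{E:\ \beta_F(E)=v}\nu_u(E)\qquad(u,v\in\F_2^n).
\end{equation}
We use three results of \cite{CT}:
\begin{itemize}
\item every nonzero component of $\varepsilon_F$ has degree exactly $2$;
\item $\varepsilon_F=F$ for a Gold function, with respect to the trace inner product;
\item $\varepsilon_F$ is APN if and only if $\pi_F$ is \textit{$(n-2)$th order sum-free}, that is, has a nonzero sum over every affine subspace of dimension $n-2$.
\end{itemize}

\subsection{A formula in terms of the coefficients of $F$}

Write $u\cdot x=\sum_iu_ix_i$. Let $\mathcal H_i$ be the set of Hamiltonian cycles of $K_n$ with the vertex $i$ deleted, and let $\mathcal H_{ij}$ be the set of Hamiltonian paths of $K_n$ with ends $i$ and $j$. Define
\[
\Phi(u,v)=\sum_iu_i^2\sum_{C\in\mathcal H_i}\det(C,v)+\sum_{i<j}u_iu_j\sum_{P\in\mathcal H_{ij}}\det(P,v).
\]

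\begin{theorem}\label{thm:formula}
Assume $n\geq4$, and let $F$ be a quadratic APN $(n,n)$-function. Then $v\cdot\varepsilon_F(u)=\Phi(u,v)$ for all $u,v$. If $F$ is defined on $\F_{2^n}$ and the inner product is $\Tr(xy)$, then $\Phi$ may be evaluated using the conjugates $x^{2^i}$, $i\in\mathbb Z/n\mathbb Z$, as coordinates on both the domain and the codomain.
\end{theorem}
\begin{proof}
For $E=\langle x,y\rangle$ we have $\nu_u(E)=(u\cdot x)^2+(u\cdot x)(u\cdot y)+(u\cdot y)^2$. Hence
\[
\nu_u(E)=\sum_iu_i^2\,\nu_i(E)+\sum_{i<j}u_iu_j\,p_{ij}(E),
\]
where $1+\nu_i$ is the indicator of the planes contained in the hyperplane $x_i=0$.

Let $T_I=\sum_E\nu_u(E)\prod_{l\in I}\beta_l(E)$. We apply Lemma~\ref{lem:colour} with $N=n$ and with $N=n-1$, and for $I=\emptyset$ we also use that the number of planes is odd in both dimensions. For every quadratic $F$, this shows that $T_I=0$ when $|I|\leq n-2$, and that $T_I$ is the coefficient of $v_l$ in $\Phi$ when $I$ is the complement of $\set{l}$.

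Expanding $\prod_l(1+v_l+\beta_l(E))$ as before, we find that the right side of \eqref{eq:eps} is $\Phi(u,v)+\kappa$, where $\kappa$ does not depend on $v$. Taking $v=0$ gives $\kappa=0$.

For the last assertion, extend scalars to $K=\F_{2^n}$. A change of basis of the codomain multiplies $\Phi$ by a determinant. We claim that a change of basis $A\in\GL_n(K)$ of the domain multiplies $\Phi$ by $\det(A)^2$.

For diagonal $A$ this holds because every vertex is counted twice in each term of $\Phi$. Now let $A\in\GL_n(\F_2)$. The coefficient of $v_l$ in $\Phi$ is linear in each form $\beta_{l'}$ with $l'\neq l$, and is a quadratic form in $u$. Such a polynomial is determined by its values over $\F_2$. These values are the sums $T_I$, which do not depend on the basis of the domain. The two kinds of matrices generate $\GL_n(K)$, and the claim follows.

Finally, the passage from a basis over $\F_2$ to the coordinates $x^{2^i}$ is given by a Moore matrix. Its determinant is nonzero and equal to its own square, so it is $1$.
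\end{proof}

For a Gold function, the edges with nonzero labels form a single cycle, and the formula gives $\varepsilon_F=F$ at once.

It is asserted in \cite[Section 5]{CT} that $\varepsilon_F(u)\neq0$ whenever $F$ is quadratic APN and $u\neq0$. The next proposition shows that this is not always so. The three results recalled above do not depend on that assertion.

\begin{proposition}
Assume $n\geq7$, and let $F$ be the APN function $x^3+\Tr(x^9)$ of \cite{BCL} on $\F_{2^n}$. Then
\[
\varepsilon_F(u)^8=u^9\bigl(1+u^9+u^{15}+u^{63}+u^{135}\bigr).
\]
In particular, $\varepsilon_F$ has a nonzero root for infinitely many odd $n$ and infinitely many even $n$.
\end{proposition}
\begin{proof}
In conjugate coordinates we have $u_i=u^{2^i}$ and $v_l=v^{2^l}$. The \textit{side} $\set{l,l+1}$ is labelled by the $l$th unit vector, each \textit{chord} $\set{j,j+3}$ is labelled by the all-one vector, and every other edge has label zero. So a nonzero determinant involves at most one chord.

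A cycle in $\mathcal H_i$ with at least $n-2$ sides contains the edge $\set{i-1,i+1}$, and contributes zero. The paths with no chord contribute $\sum_lv_lu_lu_{l+1}=\Tr(vu^3)$.

A path with one chord omits two sides $\set{s,s+1}$ and $\set{t,t+1}$, and its determinant is $v_s+v_t$. Its chord is one of $\set{s,t}$ and $\set{s+1,t+1}$, and its ends form the other pair. These paths therefore contribute
\[
\sum_j(v_j+v_{j+3})(u_ju_{j+3}+u_{j+1}u_{j+4})=\Tr\bigl((v+v^8)(u^9+u^{18})\bigr).
\]
Hence $\varepsilon_F(u)^8=u^{24}+(u^9+u^{18})^8+u^9+u^{18}$, which is the stated formula. The factor of degree $135$ has an irreducible divisor of some odd degree $d$, and so it has a nonzero root in $\F_{2^n}$ whenever $d$ divides $n$.
\end{proof}

\subsection{A self-adjoint bivariate family}

The functions below belong to the families of \cite{C11,ZP}. They are not CCZ equivalent to Gold functions, by the results of \cite{GK25}.

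\begin{proposition}
Let $m\geq8$ with $m\equiv2\pmod6$, let $K=\F_{2^m}$, and let $\omega\in K$ have order $3$. Let $d=2^i+1$ with $\gcd(i,m)=1$. Equip $K^2$ with the inner product $\Tr(xx'+yy')$, and let
\[
F(x,y)=(xy,\ \omega x^d+\omega^2y^d).
\]
Then $F$ is APN and $\varepsilon_F=F$. In particular, $\pi_F$ is $(2m-2)$th order sum-free.
\end{proposition}
\begin{proof}
Let $g$ be the second coordinate of $F$. We have $\gcd(d,2^m-1)=3$, and $e=(2^m-1)/3$ is odd and congruent to $1$ modulo $3$. So $\omega$ is not a cube, and $g$ vanishes only at $(0,0)$.

The first coordinate of $\beta_F(E)$ vanishes exactly when $E$ lies in a $K$-line. On the line through $(a,b)$ we have $F(sa,sb)=(s^2ab,\ s^dg(a,b))$. As $s^d$ is APN, so is $F$.

Write $\varepsilon_F=(\varepsilon_1,\varepsilon_2)$. By \eqref{eq:eps}, a relation $F\circ A=B\circ F$ with linear permutations $A,B$ implies $\varepsilon_F\circ A^*=B^*\circ\varepsilon_F$. We apply this to the maps $(x,y)\mapsto(sx,s'y)$ with $s^3=s'^3\neq0$, and to the isometry $(x,y)\mapsto(y^2,x^2)$. Writing $u=(u_1,u_2)\in K^2$, we obtain
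\begin{align}
\varepsilon_F(su_1,s'u_2)&=\bigl(ss'\varepsilon_1(u),\ s^d\varepsilon_2(u)\bigr),\label{eq:torus}\\
\varepsilon_F(u_2^2,u_1^2)&=\bigl(\varepsilon_1(u)^2,\ \varepsilon_2(u)^2\bigr).\label{eq:frob}
\end{align}

By \eqref{eq:torus}, each monomial $u_1^ju_2^l$ in the reduced polynomial of $\varepsilon_1$ satisfies $j\equiv l\equiv1\pmod3$ and $j+l\equiv2\pmod{2^m-1}$. As $\varepsilon_1$ is quadratic, $j$ and $l$ are powers of $2$, and then $j=l=1$. So $\varepsilon_1(u)=c_0u_1u_2$. We have $c_0\neq0$ because no nonzero component of $\varepsilon_F$ vanishes, and $c_0=c_0^2$ by \eqref{eq:frob}. Hence $c_0=1$.

Next take $v=(0,v_2)$ in \eqref{eq:eps}. All planes in that sum lie in $K$-lines. Applying the self-adjointness of the Gold function $s^d$ on each line gives
\[
\varepsilon_2(u)=\sum_{[a:b]\in\mathbb P^1(K)}\frac{(au_1+bu_2)^d}{g(a,b)}.
\]
The two mixed monomials have coefficient zero, by \eqref{eq:torus} with $(s,s')=(\omega,1)$. So $\varepsilon_2(u)=c_1u_1^d+c_2u_2^d$, and $c_2=c_1^2$ by \eqref{eq:frob}. As $t$ runs through $K^*$, the element $t^d$ takes each value $w$ with $w^e=1$ three times. Therefore
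\[
c_1=\sum_{t\in K}\frac{1}{\omega+\omega^2t^d}
=\omega^2\Bigl(1+\sum_{w^e=1}\frac1{1+\omega w}\Bigr)
=\omega^2\Bigl(1+\frac1{1+\omega^e}\Bigr)=\omega.
\]
Thus $\varepsilon_F=F$. As $F$ is APN, the last assertion follows from the criterion recalled above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} E.~Bellini. Quadratic APN functions of $\F_2^{10}$ with a self-equivalence of prime order. arXiv:2611.18358, 2026.

\bibitem{BF} T.~D.~Bending and D.~Fon-Der-Flaass. Crooked functions, bent functions, and distance regular graphs. \emph{Electron. J. Combin.}, 5:R34, 1998.

\bibitem{BGKV} S.~H.~B\'en\'eteau, N.~Goluboff, L.~K\"olsch, and D.~Vaghasiya. On the Walsh spectra of quadratic APN functions. arXiv:2510.12008, 2025.

\bibitem{BK} J.~Bierbrauer and G.~M.~Kyureghyan. Crooked binomials. \emph{Des. Codes Cryptogr.}, 46, 2008.

\bibitem{BBMN} C.~Bracken, E.~Byrne, G.~McGuire, and G.~Nebe. On the equivalence of quadratic APN functions. \emph{Des. Codes Cryptogr.}, 61, 2011.

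\bibitem{BCL} L.~Budaghyan, C.~Carlet, and G.~Leander. Constructing new APN functions from known ones. \emph{Finite Fields Appl.}, 15, 2009.

\bibitem{BCP} L.~Budaghyan, C.~Carlet, and A.~Pott. New classes of almost bent and almost perfect nonlinear polynomials. \emph{IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem{CCP} A.~Canteaut, A.~Couvreur, and L.~Perrin. Recovering or testing extended-affine equivalence. \emph{IEEE Trans. Inform. Theory}, 68, 2022.

\bibitem{C11} C.~Carlet. Relating three nonlinearity parameters of vectorial functions and building APN functions from bent functions. \emph{Des. Codes Cryptogr.}, 59, 2011.

\bibitem{Book} C.~Carlet. \emph{Boolean Functions for Cryptography and Coding Theory}. Cambridge University Press, 2021.

\bibitem{CCZ} C.~Carlet, P.~Charpin, and V.~Zinoviev. Codes, bent functions and permutations suitable for DES-like cryptosystems. \emph{Des. Codes Cryptogr.}, 15, 1998.

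\bibitem{CT} C.~Carlet and D.~Thornburgh. Resolving a conjecture on quadratic APN functions and a new quadratic $(n,n)$-function associated to crooked functions. arXiv preprint, August 2026.

\bibitem{CKN} M.~Cygan, S.~Kratsch, and J.~Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. \emph{J. ACM}, 65, 2018.

\bibitem{DE} U.~Dempwolff and Y.~Edel. Dimensional dual hyperovals and APN functions with translation group. \emph{J. Algebraic Combin.}, 39, 2014.

\bibitem{Gly} D.~G.~Glynn. The modular counterparts of Cayley's hyperdeterminants. \emph{Bull. Austral. Math. Soc.}, 57, 1998.

\bibitem{GK25} F.~G\"olo\u{g}lu and L.~K\"olsch. Equivalences of biprojective almost perfect nonlinear functions. \emph{Comb. Theory}, 2025.

\bibitem{GK26} F.~G\"olo\u{g}lu and L.~K\"olsch. Triprojective almost perfect nonlinear permutations and functions. arXiv:2605.17545, 2026.

\bibitem{KP} L.~K\"olsch and A.~Polujan. The combinatorial structure and value distributions of plateaued functions. 2026.

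\bibitem{Kyu} G.~M.~Kyureghyan. Crooked maps in $\F_{2^n}$. \emph{Finite Fields Appl.}, 13, 2007.

\bibitem{MT} M.~Mihaila and D.~Thornburgh. On lower bounds for the distances between APN functions. 2026.

\bibitem{Nyb} K.~Nyberg. Differentially uniform mappings for cryptography. In \emph{EUROCRYPT '93}, LNCS 765. Springer, 1994.

\bibitem{PP} A.~A.~Polujan and A.~Pott. Cubic bent functions outside the completed Maiorana--McFarland class. \emph{Des. Codes Cryptogr.}, 88, 2020.

\bibitem{Y12} S.~Yoshiara. Equivalences of quadratic APN functions. \emph{J. Algebraic Combin.}, 35, 2012.

\bibitem{Y16} S.~Yoshiara. Equivalences of power APN functions with power or quadratic APN functions. \emph{J. Algebraic Combin.}, 44, 2016.

\bibitem{Y17} S.~Yoshiara. Equivalences among plateaued APN functions. \emph{Des. Codes Cryptogr.}, 85, 2017.

\bibitem{ZP} Y.~Zhou and A.~Pott. A new family of semifields with 2 parameters. \emph{Adv. Math.}, 234, 2013.

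\end{thebibliography}

\end{document}
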